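\documentclass[a4paper,aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{Nodal precession without separability in Kerr-Bertotti-Robinson spacetimes: analytic bounds on the magnetic field of M87*}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $11.24$ year precession of the M87* jet was used to infer $BM\lesssim0.0145$ for a Kerr-Bertotti-Robinson (KBR) black hole. That bound was later withdrawn, because the spherical orbits behind it do not exist. In this work, we obtain bounds that need neither spherical orbits nor integrability. The polar motion of every timelike geodesic obeys an exact oscillator equation, so Sturm comparison controls its precession at finite tilt. Suppose that the tilted disk contains a nearly circular orbit, slower than half the speed of light, that precesses no faster than the jet. We prove $BM<0.0070$ if this orbit lies beyond $20M$, $BM<0.0031$ beyond $50M$, and $BM<0.0020$ between $100M$ and $300M$. This holds at the observed tilt, for all spins and both orientations, and for both the original and the uncharged KBR solution. For the original solution we also treat slightly tilted rings in closed form. A stable retrograde ring at any radius below $1/B$ requires $BM<\min\{0.0164,\,0.0056|\chi|^{-1/4}\}$, where $\chi$ is the spin. A single prograde ring can reproduce the period for every $BM\le0.24$, so an assumption on the extent of the disk cannot be dropped.
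\end{abstract}

\maketitle

\section{Introduction}

Gravitational wave astronomy~\cite{LIGO} and the imaging of M87*~\cite{EHT} have made the geometry near black holes accessible to measurement. Radio monitoring of M87 adds a clock to these probes. Its jet moves on a cone of half angle $1.25^\circ$ with a period of $11.24\pm0.47$ years~\cite{Cui}.

This motion is usually attributed to the Lense-Thirring (LT) precession of a tilted accretion disk. In the Bardeen-Petterson picture~\cite{BP}, the rapidly precessing inner disk is aligned with the spin, and the slower disk outside the warp radius remains tilted. Identifying the jet period with the nodal period at the warp radius constrains the black hole parameters~\cite{Wei,Meng}. For a Kerr black hole it places the warp radius below about $14M$ for prograde and $16M$ for retrograde disks~\cite{Wei}.

The Kerr-Bertotti-Robinson (KBR) solution~\cite{PO} allows one to ask how a self-gravitating magnetic field $B$ changes this picture. It carries a small induced charge, and an uncharged version has since been found~\cite{OP}. The shadows of these black holes have been studied~\cite{Zeng,Ali,Sky}, with visible effects at $BM\sim0.1$~\cite{Sky}. The innermost stable circular orbit (ISCO) of the original solution is known exactly~\cite{TWang}. Its epicyclic frequencies have been computed and fitted to oscillations of other sources~\cite{Mustafa,Rehman}, and chaotic timelike geodesics have been found numerically~\cite{Azhar,Chaos}.

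The closest work to ours is that of Wang, Meng, and Wei. Using spherical orbits, they obtained $BM\lesssim0.0145$ for both disk orientations~\cite{WMW1}. In a revised version~\cite{WMW2} they proved that no inclined timelike orbit of constant radius exists for $B\ne0$, and they withdrew the bound. They also constructed spheroidal orbits of small amplitude and found that fields of $1$ and $30$~G have no observable effect on the period. The uncharged solution was left for a separate analysis. To our knowledge, no replacement for the withdrawn bound has been given.

Here we consider three questions. Can the precession be bounded at finite tilt when the orbit cannot be solved? What limit on $B$ then follows from the jet? Which assumptions are needed for such a limit? For a tilted disk that reaches $20M$ to $100M$, we find limits two to seven times tighter than the withdrawn one.

Sec.~\ref{sec2} sets up the geodesic motion, and Sec.~\ref{sec3} derives the precession inequality. We apply it to M87* in Sec.~\ref{sec4} and discuss the results in Sec.~\ref{sec5}. All estimates are analytic, and decimals in inequalities are rounded in the safe direction.

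\section{Tilted orbits of Kerr-Bertotti-Robinson black holes}
\label{sec2}

In this section we put the two solutions in a common form and derive two exact identities, one for the polar motion and one for the radial turning points.

\subsection{Kerr-Bertotti-Robinson black holes}

With $X=\cos^2\theta$, both line elements read~\cite{PO,OP}
\begin{gather}
\dd s^2=\frac1{\Omega^2}\Big[-\frac Q{\rho^2}(\dd t-a\sin^2\theta\,\dd\varphi)^2+\frac{\rho^2}Q\dd r^2+\frac{\rho^2}P\dd\theta^2+\frac{P\sin^2\theta}{\rho^2}\big(a\,\dd t-(r^2+a^2)\dd\varphi\big)^2\Big],\\
\rho^2=r^2+a^2X,\qquad P=1+pX,\qquad Q=I\Delta,\qquad \Omega^2=I-B^2\Delta X .
\end{gather}
The axis is regular when $\phi=(1+p)\varphi$ has period $2\pi$. The original solution has
\begin{equation}
I=1+B^2r^2,\quad \Delta=\alpha r^2-2M\frac{I_2}{I_1}r+a^2,\quad \alpha=1-B^2M^2\frac{I_2}{I_1^2},\quad p=I_2-\alpha,
\end{equation}
where $I_1=1-B^2a^2/2$ and $I_2=1-B^2a^2$. We take $\alpha,I_2>0$. The uncharged solution, for which we take $BM\le1$, has
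\begin{equation}
I=(1-MB^2r)^2+B^2r^2,\quad \Delta=\alpha(r^2+a^2)-2Mr,\quad \alpha=1+B^2M^2,\quad p=B^2(M^2-\alpha^2a^2).
\end{equation}

We assume that the horizons $r_\pm$ exist and use $m=(r_++r_-)/2$ as the unit of length. Then
\begin{equation}
\Delta=\alpha\delta,\qquad \delta=r^2-2r+\chi^2,\qquad I=1+b^2(r^2-2\epsilon r),
\end{equation}
where $\chi\in[-1,1]$ has the sign of $a$, and
\begin{align}
\text{original:}&\quad \epsilon=0,\quad b=B,\quad a=\sqrt\alpha\,\chi,\quad p=\alpha^2b^2(1-\chi^2)=1-\alpha(1+b^2\chi^2),\quad M=\alpha I_1/I_2;\\
\text{uncharged:}&\quad \epsilon=1,\quad b=\sqrt\alpha B,\quad a=\chi,\quad p=\alpha b^2(1-\chi^2),\quad M=\alpha=(1-b^2)^{-1}.
\end{align}
For the original solution these relations give $p\le b^2$ and $1-b^2\le\alpha\le M\le1$.

We write $\hat\chi=a/\sqrt\alpha$ and $y=b^2r^2$. For $r\ge2$, both solutions satisfy
\begin{equation}
|a|\le1,\quad |\hat\chi|\le|\chi|,\quad 0\le p\le1,\quad \alpha B^2\le b^2,\quad \max\{1,b^2\delta\}\le I\le1+y,\quad (1-X)I\le\Omega^2\le I .
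\label{com1}
\end{equation}
For $b<1$, both also satisfy
\begin{equation}
1-b^2\le\alpha\le\frac1{1-b^2},\qquad p\le\frac{b^2}{1-b^2},\qquad \alpha B^2\ge(1-b^2)b^2,\qquad M\ge1-b^2 .
\label{com2}
\end{equation}
Our bounds are stated for $b$. Since $BM=b[1+O(b^2)]$ and $M=m[1+O(b^2)]$, they bound $BM$ to all digits shown.

\subsection{Hamiltonian formalism and polar motion}

Consider a neutral particle of unit mass with $E=-p_t$ and $L=p_\varphi$. We orient $\varphi$ so that $L\ge0$. Prograde orbits then have $\chi>0$, and retrograde orbits have $\chi<0$. Let $z=\cos\theta$ and
\begin{equation}
W=E(r^2+a^2)-aL,\quad Y=L-aE(1-X),\quad F=P(1-X),\quad h=Fp_z^2+\frac{Y^2}F,\quad U=\frac{\rho^2}{\Omega^2}.
\end{equation}
Future directed motion has $W>0$. A dot denotes the derivative with respect to $\lambda$, defined by $\dd\lambda=\dd\tau/U$ in analogy with Mino time~\cite{Mino}. The motion is generated by
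\begin{equation}
\mathcal H=\frac12\Big(Qp_r^2-\frac{W^2}Q+h+U\Big)=0,
\end{equation}
so that
\begin{equation}
\dot\phi=(1+p)\Big(\frac YF+\frac{aW}Q\Big),\qquad \dot t=\frac{aY}P+\frac{(r^2+a^2)W}Q .
\label{phit}
\end{equation}
The polar equations are $\dot z=Fp_z$ and $\dot p_z=-z\,(F_Xp_z^2+2aEY/F-Y^2F_X/F^2+U_X)$, where a subscript $X$ denotes $\partial_X$. Differentiating the first and using the second gives
\begin{equation}
\ddot z=-k\,z,\qquad k=(1-p+2pX)h+2aEY+FU_X,\qquad U_X=\frac{a^2I+B^2r^2\Delta}{\Omega^4}.
\label{hill}
\end{equation}
Thus $z$ solves a linear oscillator equation along any geodesic, regular or chaotic. Since $h\ge Y^2/P$ and $1-p+2pX\ge(1-p)P$, its coefficient obeys
\begin{equation}
k\ge(L+aEX)^2-a^2E^2-pY^2+(1-X)\Big(\frac{a^2}I+\frac{B^2r^2\Delta}{I^2}\Big).
\label{klow}
\end{equation}
The last term is a restoring force due to the gravity of the magnetic field. It shortens the polar cycle and makes the nodes regress.

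\subsection{Radial turning points}

Let $v$ be the speed of the particle relative to the observers moving along $(r^2+a^2)\partial_t+a\partial_\varphi$, so that $1-v^2=QU/W^2$. At a point with $p_r=0$, define
\begin{equation}
Z=\frac W{\sqrt\alpha\,\delta},\qquad s=\frac YZ,\qquad S=\frac{\sqrt h}Z\ge|s| .
\end{equation}
The constraint $W^2/Q=h+U$ and the identity $E\rho^2=W+aY$ give
\begin{equation}
v^2=\frac{IS^2}\delta,\quad Z^2=\frac{IU}{(1-v^2)\delta},\quad E=\frac{\sqrt\alpha Z(\delta+\hat\chi s)}{\rho^2},\quad L=Z(s+g\hat\chi),\quad g=\frac{\alpha(1-X)(\delta+\hat\chi s)}{\rho^2}.
\label{turn}
\end{equation}
At such a point $2\dot p_r=\partial_r(W^2/Q)-\partial_rU$. With $\iota=rI'/(2I)$, the two logarithmic derivatives are
\begin{align}
\frac r2\partial_r\ln\frac{W^2}Q&=1-\iota-\frac{r-\chi^2}\delta+\frac{2(aY-a^2EX)}W,\\
\frac r2\partial_r\ln U&=1-\iota+X\xi,\qquad \xi=\frac{\alpha B^2(r^2-r-\iota\delta)}{\Omega^2}-\frac{a^2}{\rho^2}.
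\end{align}
Using $I(1-\iota)=1-\epsilon b^2r$, we obtain
\begin{equation}
\frac{r\delta\,\dot p_r}{h+U}=(1-\epsilon b^2r)S^2+2\hat\chi s+\chi^2-r-XJ,\qquad J=\frac{2a^2(\delta+\hat\chi s)}{\rho^2}+(1-v^2)\delta\xi .
\label{vir}
\end{equation}
The left side is nonnegative at a pericenter and nonpositive at an apocenter.

For $r\ge3$ we have $S<\sqrt\delta\le r-1$, so $0<\delta+\hat\chi s\le r^2$ and $E>0$. Also $0\le\iota\delta\le r^2-r$. This follows from $\iota\le1$ when $\epsilon=0$, and from $b^2\delta\le I$ when $\epsilon=1$. Therefore
\begin{equation}
-1\le J\le2+\frac{r^2}{1-X}\,\frac{b^2\delta}I .
\label{J}
\end{equation}

For equatorial circular orbits of the original solution, Eqs.~\eqref{turn} and \eqref{vir} reduce to
\begin{equation}
s=\sqrt r-\chi,\qquad Z^{-2}=H\equiv\frac{\delta-Is^2}{r^2}>0 .
\end{equation}
The equatorial radial function is $\alpha[(Er^2/\sqrt\alpha-\chi Y)^2-\delta((1+b^2Y^2)r^2+Y^2)]$. Up to the factor $\alpha$, this is the Kerr one for a particle of squared mass $1+b^2Y^2$. Radial stability is therefore the Kerr condition
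\begin{equation}
\delta\ge4s^2,
\label{stab}
\end{equation}
in agreement with the ISCO of Ref.~\cite{TWang}. For $B=0$ it says that $v\le1/2$. For $B\neq0$ the stable branch ends where $H=0$, at the outer light ring seen in Ref.~\cite{Azhar}.

\section{Precession of tilted orbits}
\label{sec3}

Let $\Delta\lambda$, $\Delta\phi$, and $\Delta t$ be the increments over one nodal cycle, that is, between two successive ascending crossings of the equator. As in Refs.~\cite{Wei,WMW1}, we measure the precession in the time $t$:
\begin{equation}
\omega=\frac{\Delta\phi-2\pi}{\Delta t}.
\end{equation}
This definition does not require the orbit to be periodic.

We use the following case of Sturm's comparison theorem~\cite{Hartman}. If $k(\lambda)\ge\kappa^2>0$, consecutive zeros of a nontrivial solution of $\ddot z=-kz$ are at most $\pi/\kappa$ apart. By Eq.~\eqref{hill}, this gives $\Delta\lambda\le2\pi/\kappa$. On the other hand, $2\pi=\Delta\phi-\omega\Delta t\le(\max\dot\phi+|\omega|\max|\dot t|)\Delta\lambda$. Hence every nodal cycle satisfies
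\begin{equation}
\min k\le\big(\max\dot\phi+|\omega|\max|\dot t|\big)^2 ,
\label{sturm}
\end{equation}
which is trivially true if $\min k\le0$.

We call the limit of a circular orbit with vanishing tilt a \emph{ring}. For a ring, $k$, $\dot\phi$, and $\dot t$ are constant and $\omega=(\dot\phi-\sqrt k)/\dot t$. In the original solution,
\begin{equation}
\frac k{\alpha Z^2}=(1+b^2\chi^2)s^2+\frac{2\chi s(\delta+\chi s)}{r^2}+\frac{H(\chi^2I+y\delta)}{I^2}.
\end{equation}
We insert $\chi^2I+y\delta=\chi^2I^2+y(r^2-2r-y\chi^2)$ and $H+b^2s^2=(\delta-s^2)/r^2$. The result is
\begin{gather}
\omega=\frac{\Phi-\Theta}{\mathcal T},\qquad \Phi=(1+p)(I\sqrt r-\chi y),\qquad \mathcal T=\frac{r^2+\alpha\chi(I\sqrt r-\chi y)}{\sqrt\alpha},\nonumber\\
\Theta^2=\alpha I^2\Big(r-\frac{4\chi}{\sqrt r}+\frac{3\chi^2}r\Big)+\alpha yH\,(r^2-2r-y\chi^2).
\label{ring}
\end{gather}
For $r\gg1$ and $b^2r^3\ll1$, this becomes $\omega\simeq2\chi/r^3-b^2r^{3/2}/2$. The magnetic term grows outward. It adds to the LT term for retrograde rings and can cancel it for prograde rings.

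\section{Constraints from M87* jet precession}
\label{sec4}

We fix $M=6.5\times10^9M_\odot$~\cite{EHT}, so that $GM/c^3=1.0145\times10^{-3}$~yr. The measured period is at least $10.77$~yr within its quoted error. An orbit that precesses no faster than the jet therefore has
\begin{equation}
|\omega|M\le\varpi\equiv5.92\times10^{-4}.
\label{obs}
\end{equation}

\subsection{Constraining the magnetic field for both orientations}
\label{sec4.1}

We take the disk outside the warp radius to consist of tilted, nearly circular geodesics that obey Eq.~\eqref{obs}. In the Kerr model the last property is automatic, since the nodal rate decreases outward. Here it is an assumption, which expresses that the tilted disk is the slowly precessing part. We need only one geodesic arc with the following properties.
\begin{enumerate}
\item[(i)] Its tilt is at most $1.25^\circ$, so that $X\le X_0=5\times10^{-4}$.
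\item[(ii)] It contains a pericenter and an apocenter $r=R\ge20$, and it stays in $0.98R\le r\le R$.
\item[(iii)] Its speed satisfies $v\le1/2$.
\item[(iv)] It contains a nodal cycle that obeys Eq.~\eqref{obs}.
\end{enumerate}
We do not assume that $B$ is small. The near zone $bR\le1$ and the far zone $bR>1$ are treated separately. None of the bounds below is smaller than $0.002$, so we may suppose $b\ge0.002$.

\emph{Bounds from the turning points.} At the pericenter, Eqs.~\eqref{vir} and \eqref{J} give $(S+1)^2\ge r-X_0$, so $S>3.427$. Since $v^2=IS^2/\delta\ge b^2S^2$, condition (iii) gives $b^2<0.0213$ and $b<0.146$.

In the near zone we have $b^2\le R^{-2}\le0.0025$, $R\le500$, and $b^2\delta/I\le1/2$. At the apocenter, Eqs.~\eqref{vir} and \eqref{J} then give
\begin{equation}
(1-R^{-1})S^2+2\hat\chi s+\hat\chi^2\le R+0.001+2.51\times10^{-4}R^2 .
\label{apo}
\end{equation}
For $S\ge1$ we have $2\hat\chi s+\hat\chi^2\ge1-2S$. If $S\ge1.27\sqrt R$, the left side would exceed the right by at least
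\[
R\,\big(0.6129-2.54R^{-1/2}-0.614R^{-1}-2.51\times10^{-4}R\big).
\]
The bracket is concave in $R$ and positive at $R=20$ and $R=500$. Hence $S<1.27\sqrt R$. With $I\le2$ and $\delta\ge0.9R^2$, this gives $v^2<0.18$.

Equation~\eqref{apo} now yields $(s+\hat\chi)^2\le R+1.62+2.51\times10^{-4}R^2\le1.13R$, and Eq.~\eqref{turn} yields $|g-1|\le0.12$. Therefore
\begin{equation}
L\le Z\big(\sqrt{1.13R}+0.12\big)\le1.09\,Z\sqrt R\qquad\text{(near zone)}.
\label{Lnear}
\end{equation}
Condition (iii) is not needed in the near zone.

\emph{Bounds along the arc.} From now on $Z$, $S$, and $v$ denote apocenter values. Put
\begin{equation}
j=\frac{I(R)}{R^2}\le R^{-2}+b^2,\qquad K=\frac{I(R)}{I(0.98R)},\qquad \Lambda=jL .
\end{equation}
Across the shell, $I-1$ changes by a factor of at most $1.044$, which bounds $K$. At the apocenter, $IU\le1.0006R^2$, $\delta+S\le R\sqrt\delta$, and $S\le v/\sqrt j$. Along the arc, $|Y|\le ZS+EX_0$, $W\le W(R)$, and $(r^2+a^2)\delta(R)\le1.008R^2\delta(r)$. Inserting these in Eqs.~\eqref{phit} and \eqref{turn} gives Table~\ref{tab}.

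\begin{table}[h]
\begin{tabular}{c|c|c|c}
\hline
Quantity & Upper bound & Near zone & Far zone\\
\hline
$b^2$ & & 0.0025 & 0.0213\\
$v^2$ & & 0.18 & 0.25\\
$K$ & & 1.022 & 1.044\\
$Z$ & $\{1.0006/[0.9(1-v^2)]\}^{1/2}$ & 1.165 & 1.218\\
$E$ & $\{1.0006/[(1-b^2)(1-v^2)]\}^{1/2}$ & 1.107 & 1.168\\
$j|Y|$ & $Zv\sqrt j+EX_0j$ & 0.035 & 0.094\\
$j|\dot t|$ & $1.008ZK/\sqrt{1-b^2}+j|Y|$ & 1.24 & 1.40\\
$10^4|\omega|$ & $10^4\varpi/(1-b^2)$ & 5.94 & 6.05\\
\hline
\end{tabular}
\caption{Upper bounds for an arc satisfying (i)--(iv), valid for both KBR solutions.}
\label{tab}
\end{table}

To bound the frame dragging, we note that
\begin{equation}
\frac{r^2+a^2}Q-1=
\begin{cases}
\dfrac{2r}{I\delta}+\dfrac{(1-\alpha)r^2}Q-\dfrac yI,&\epsilon=0,\\[2mm]
\dfrac{2r}{\alpha I\delta}-\dfrac{b^2(r-1)^2}I,&\epsilon=1.
\end{cases}
\end{equation}
On the arc, both expressions lie between $-y/I$ and $2r/(I\delta)$, and $2r/\delta\le2.273/R$. We write $Y/F=L/F-aE/P$ in Eq.~\eqref{phit} and drop the nonpositive term $-a^2L/Q$. Together with Eq.~\eqref{klow}, this gives
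\[
j\big(\max\dot\phi+|\omega|\max|\dot t|\big)\le\Lambda+D,\qquad j^2\min k\ge\Lambda^2+N,
\]
where
\begin{align}
D&=|\omega|\,j|\dot t|+\frac{p+X_0}{1-X_0}\Lambda+(1+p)E\Big[K\Big(b^2+\frac{2.273}{R^3}\Big)+pX_0j\Big],\\
N&=0.827(1-b^2)b^2-j\Big(E^2j-\frac{1-X_0}{R^2}\Big)-p(jY)^2-2X_0Ej\Lambda .
\end{align}
Here $E$, $j|Y|$, and $j|\dot t|$ stand for their upper bounds, and $0.827<0.98^4(1-2/19.6)(1-X_0)$. The comparison inequality~\eqref{sturm} becomes
\begin{equation}
N\le D(2\Lambda+D).
\label{master}
\end{equation}

\emph{Far zone.} Here $R^{-1}\le\min\{b,0.05\}$. Thus $j\le\min\{2b^2,0.2b\}$ and $\Lambda\le Zv\sqrt j+Ej\le1.1b$. The table gives
\begin{equation}
N\ge0.745b^2,\qquad D\le8.47\times10^{-4}+5.6\times10^{-4}b+1.56b^2 .
\end{equation}
Equation~\eqref{master} requires $D\ge0.298b$, and hence $0.297b\le8.47\times10^{-4}+1.56b^2$. This fails at $b=0.003$ and at $b=0.146$. By convexity it fails between them, so $b<0.003$ in the far zone.

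\emph{Near zone.} By Eq.~\eqref{Lnear}, $\Lambda\le1.27(R^{-3/2}+b^2\sqrt R)\le0.0284$. The table gives
\begin{equation}
N\ge0.816b^2-\frac{0.23}{R^4}-8\times10^{-8},\qquad D\le D_0+1.17b^2,\qquad D_0=7.51\times10^{-4}+\frac{2.58}{R^3}.
\end{equation}
For $20\le R\le500$, the terms on the right of Eq.~\eqref{master} that contain $b$ sum to at most
\[
b^2\big[D_0(2.54\sqrt R+2.34)+1.17(2\Lambda+1.17b^2)\big]\le(0.049+0.070)\,b^2 .
\]
Moving them to the left, we find
\begin{equation}
0.69\,b^2\le D_0\Big(\frac{2.54}{R^{3/2}}+D_0\Big)+\frac{0.23}{R^4}+8\times10^{-8}.
\label{near}
\end{equation}
The right side decreases with $R$. At $R=20$, $30$, $50$, and $100$ it is below $3.32\times10^{-5}$, $1.42\times10^{-5}$, $6.26\times10^{-6}$, and $2.57\times10^{-6}$, respectively.

The far zone cannot occur for $R\le300$, because $b<0.003$ would give $bR<1$. We have thus proved our main result. \emph{In either KBR solution, for every spin and either orientation, an arc satisfying (i)--(iv) can exist only if}
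\begin{equation}
b<\begin{cases}
0.0070,&R\ge20,\\
0.0046,&R\ge30,\\
0.0031,&R\ge50,\\
0.0020,&100\le R\le300.
\end{cases}
\label{main}
\end{equation}

The first bound is within a factor $1.5$ of the best possible. Indeed, the stable ring with $\chi=1$, $r=20$, and $b=0.0047$ has $\Phi=4.5028$, $\Theta=4.7298$, and $\mathcal T=404.5$ by Eq.~\eqref{ring}. Its nodal period is $11.4$~yr.

\subsection{Constraining retrograde disks of any size}
\label{sec4.2}

For retrograde motion the lower limit on the radius can be removed. Consider a stable ring of the original solution with $q=-\chi\ge0$ and $y\le1$ that obeys Eq.~\eqref{obs}. The stability condition~\eqref{stab} reads $8q\sqrt r+3q^2\le r^2-6r$, so $r\ge6$. From Eq.~\eqref{ring},
\begin{gather}
\Theta^2-\Phi^2=\alpha I^2\Big(\frac{4q}{\sqrt r}+\frac{3q^2}r\Big)+yG,\\
G=\alpha H(r^2-2r-yq^2)-\frac{(1+p)^2-\alpha}{b^2}\,\frac{I^2}r-(1+p)^2(2qI\sqrt r+q^2y).
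\end{gather}
Stability gives $H\ge(3-y)\delta/(4r^2)$ and $2qI\sqrt r+q^2y\le I(r^2-6r)/4$. We also have $\delta(r^2-2r-yq^2)\ge(r^2-2r)^2-y$, and both $p$ and $1-\alpha$ are at most $y/r^2$. Bounding the three terms of $G$ in turn,
\begin{align}
G&\ge\Big[\frac34(r-2)^2-\frac y4\big((r-2)^2+3\big)\Big]-\Big[\frac3r+1.52y\Big]-\Big[\frac{1+y}4(r^2-6r)+1.02y\Big]\nonumber\\
&=(1-y)\Big(\frac{r^2}2-\frac{3r}2+3-\frac3r\Big)+y\Big(r-1.29-\frac3r\Big)\ge0.319r^2(1-y)+0.7ry .
\label{G}
\end{align}
In particular, every stable ring with $\chi\le0$ and $0<y\le1$ has $\omega<0$.

If $r\ge30$, the near zone estimate gives $b<0.0046$. Let therefore $6\le r\le30$. We use $\Theta\le\Phi+|\omega|\mathcal T$ together with
\[
|\omega|\mathcal T\le\varpi\alpha^{-3/2}r^2\le\varpi r^2(1+0.044y),\qquad \Phi\le\Big(1+\frac y{36}\Big)\big(\sqrt r+y(\sqrt r+1)\big).
\]
The resulting upper bound on $\Theta^2-\Phi^2$ is convex in $y$. Replacing it by its chord on $[0,1]$, we obtain
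\begin{equation}
\frac{4\alpha q}{\sqrt r}+y\big[0.319r^2(1-y)+0.7ry\big]\le\varpi r^{5/2}\big(2+\varpi r^{3/2}+3.2y\big).
\label{ret}
\end{equation}

First drop the term with $q$. The left side minus the right side is then concave in $y$. It is positive at $y=1$, because $5.3\varpi r^{3/2}<0.52$. At $y=0.0016r$, its ratio to $r^{5/2}$ is at least
\[
5.1\times10^{-4}\sqrt r\,(1-0.0016r)-\varpi\big(2+\varpi r^{3/2}+0.00512r\big).
\]
This is concave in $r$ and positive at $r=6$ and $r=30$. Hence Eq.~\eqref{ret} forces $y<0.0016r$, which means $b<0.04/\sqrt r<0.0164$.

Now restore the term with $q$. Since $y<0.048$ and $\alpha>0.9997$, Eq.~\eqref{ret} gives
\[
3.998\,q\,r^{-3}+0.303\,b^2r^{3/2}\le1.333\times10^{-3}.
\]
The inequality $x_1+x_2\ge3(x_1x_2^2/4)^{1/3}$ eliminates $r$ and leaves $qb^4<9.6\times10^{-10}$. \emph{Every stable ring with $\chi\le0$ and $Br\le1$ that obeys Eq.~\eqref{obs} therefore requires}
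\begin{equation}
BM\le b<\min\big\{0.0164,\ 0.0056\,|\chi|^{-1/4}\big\}.
\label{retro}
\end{equation}

This is below $0.0145$ for $|\chi|\ge0.023$, and below $0.0067$ for $|\chi|\ge1/2$. The constant $0.0164$ is optimal to within $3\%$. The ring with $\chi=0$, $r=6$, and $b=0.016$ has $\Phi=2.47270$, $\Theta=2.49395$, and $\mathcal T=36.005$, which give a period of $10.8$~yr.

Equation~\eqref{retro} also covers a retrograde disk inside $r=1/B$ that precesses rigidly~\cite{CuiLin} at a positively weighted mean of the rates of its stable rings. All these rates have the same sign, so at least one ring obeys Eq.~\eqref{obs}.

\subsection{Necessity of the assumptions}

A single prograde ring behaves differently. Take the original solution with $\chi=1$ and $0<b\le1/4$, so that $p=0$ and $\alpha=1/(1+b^2)$. Since $\delta=(\sqrt r+1)^2s^2$, all rings with $1<r\le1/b$ exist and satisfy Eq.~\eqref{stab}. They are also vertically stable, because every term of $k$ is positive.

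As $r\to1$, Eq.~\eqref{ring} gives $\omega\to\sqrt\alpha/(1+\alpha)>0.49$. At $r=1/b\ge4$ we have $\alpha\ge1-r^{-2}$, and so
\begin{equation}
\frac{\Theta^2-\Phi^2}4\ge\sqrt r-\frac14-\frac4{\sqrt r}+\frac2r>0 .
\end{equation}
Thus $\omega<0$ there, and some intermediate ring precesses along the spin with exactly the observed period. Here $BM=b(1+\alpha)/2$, so \emph{every $0<BM\le0.24$ is compatible with a single prograde ring}. By continuity, each example persists for $\chi$ slightly below $1$. The lower limit on $R$ in condition (ii) therefore cannot be dropped.

Condition (iii) cannot be dropped either. For $\chi=0$ and $0<b\le0.05$, Eq.~\eqref{G} gives $\omega<0$ at $r=1/b\ge20$. At the outer light ring $\Theta^2=\alpha I^2r<\Phi^2$, so $\omega>0$ there. A stable ring between these two radii does not precess at all.

\section{Discussions and conclusions}
\label{sec5}

We have bounded the nodal precession around KBR black holes without solving the geodesic equations. The radial turning points limit the energy and angular momentum, and Sturm comparison limits the duration of a nodal cycle. A strong field then forces the nodes of the outer disk to regress faster than the jet moves.

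The application to M87* remains model dependent. It treats the disk as neutral geodesic matter, fixes the mass and tilt at their central values, and interprets the jet period as nodal precession. It also refers the rate to the coordinates $(t,\phi)$, which is a convention in a spacetime that is not asymptotically flat. Equation~\eqref{main} needs a tilted disk that extends somewhat beyond the Kerr warp radius, an assumption not made in Ref.~\cite{WMW1}. Equation~\eqref{retro} is proved only for the original solution in the limit of small tilt. Finally, $BM=0.007$ corresponds to about $2.5\times10^7$~G, far above the $1$--$30$~G inferred for the emitting plasma~\cite{EHT8}. Our bounds limit the parameter of the geometry, and they are consistent with the finding of Ref.~\cite{WMW2} that plasma-strength fields have no measurable effect.

The results can be summarized as follows.
\begin{enumerate}
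\item The inequality~\eqref{sturm} holds for every nodal cycle of every timelike geodesic in the exterior.
\item At the observed tilt, a slowly precessing disk gives $BM<0.0070$ if it reaches $20M$ and $BM<0.0020$ if it includes $100M$. These bounds hold for all spins, both orientations, and both KBR solutions.
\item Retrograde rings inside $r=1/B$ obey Eq.~\eqref{retro} with no assumption on the size of the disk.
\item A single prograde ring excludes no field up to $BM=0.24$.
\end{enumerate}
A measurement of the extent or the orientation of the tilted disk in M87 would select among these bounds.

\end{document}
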